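\documentclass[10pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\ii{\mathrm{i}}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\journal{arXiv}

\begin{document}
\begin{frontmatter}
\title{The second fluctuation-dissipation theorem with infinite past in the nonequilibrium steady state: A sharp finite-rank correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second fluctuation-dissipation theorem (FDT) is known to hold far from equilibrium for the generalized Langevin equation whose memory starts at an initial time. We study the equation with infinite past, whose force is a strictly stationary process. For any $N$ square-integrable observables of a stochastic differential equation that satisfies H\"ormander's condition with $r$ drift brackets, we prove that this equation is well defined and that the second FDT holds up to a trigonometric polynomial with at most $rN$ terms. The bound is attained. We assume no smoothness of the observables, no mixing rate, no decay of the memory kernel and no knowledge of the steady state density. We then apply the theory to pinned anharmonic chains between two heat baths. For the heat flux the correction vanishes and the kernel decays exponentially, at every chain length and every pair of temperatures. For the momentum of an oscillator the correction is nonzero, and no integrable kernel can remove it.
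\end{abstract}
\end{frontmatter}

\section{Introduction}
The second fluctuation-dissipation theorem (FDT) identifies the memory kernel of a generalized Langevin equation (GLE) with the covariance of its random force. Since the work of Mori \cite{Mori} and Kubo \cite{Kubo}, it has been used for two different equations:
\begin{align}
\frac{d}{dt}u(t)&=\Omega u(t)+\int_0^tK(t-s)u(s)\,ds+\eta(t),\label{intro_mori}\\
\frac{d}{dt}u(t)&=\Omega u(t)+\int_{-\infty}^tK(t-s)u(s)\,ds+\xi(t).\label{intro_kubo}
\end{align}
The projection operator method gives \eqref{intro_mori}. Its force $\eta$ depends on the choice of the initial time, and in general only its first two moments are stationary. Equation \eqref{intro_kubo} has no preferred time, so it is the natural description of a steady state. The passage from \eqref{intro_mori} to \eqref{intro_kubo} goes back to Fukui and Morita \cite{FM}, and it is immediate when $K$ is integrable. However, $K$ is generated by the orthogonal dynamics, and it need not decay even when the true dynamics mixes exponentially fast.

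For stochastic differential equations (SDEs) in a nonequilibrium steady state (NESS), Zhu, Lei and Kim \cite{ZLK} derived a second FDT for the noise average of \eqref{intro_mori}. Their relation has an additional term that depends on the unknown steady state density and vanishes for observables of the degenerate coordinates. Jung and Schmid \cite{JS} obtained the classical relation along trajectories from Volterra equations. Widder, Zimmer and Schilling \cite{WZS,WS} gave rigorous proofs for observables in the domains of the generator and its adjoint. These theorems concern \eqref{intro_mori}. The long-time behavior of $K$ was studied by Zhu and Venturi \cite{ZV}, who proved exponential relaxation under global hypoelliptic estimates and a condition on the imaginary spectrum. The rigorous results on \eqref{intro_kubo} that we know of start from a kernel with prescribed properties, as in the work of Hanke \cite{Hanke}, or from a class of Gaussian processes, as in the work of Okabe \cite{Okabe}.

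This paper has two aims. The first is to derive \eqref{intro_kubo} and its second FDT from the microscopic SDE, for all square-integrable observables and with no hypothesis on the kernel. The main finding is that the classical relation can fail only by finitely many undamped modes, whose number is bounded sharply by the number of brackets needed to spread the noise. The second aim is to decide whether these modes occur in the heat conduction chain. To our knowledge, the bound, the resulting FDT and the results on the chain are new. Two of the ideas that we use are old. The use of scattering theory for Langevin equations appears in the heat bath models of Lewis and Thomas \cite{LT}. The link between spectral zeros and the intersection of past and future is known for linear time series \cite{HP,LP}, where finiteness comes from the rationality of the spectrum.

Section \ref{sec:main} states the results. Section \ref{sec:gle} constructs \eqref{intro_mori} for square-integrable observables. Section \ref{sec:fdt} bounds the number of undamped modes and proves the second FDT for \eqref{intro_kubo}. Section \ref{sec:systems} treats Langevin dynamics and heat conduction, and Section \ref{sec:summary} concludes. Two technical proofs are given in the appendices.

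\section{The main theoretical results}\label{sec:main}
We consider the Stratonovich SDE
\begin{align}\label{sde}
dx(t)=X_0(x(t))\,dt+\sum_{i=1}^{n_W}X_i(x(t))\circ dW_i(t),\qquad \cK=X_0+\frac12\sum_{i=1}^{n_W}X_i^2,
\end{align}
on a smooth manifold. Throughout, the vector fields are smooth, solutions do not explode, and $\mu$ is an ergodic invariant probability measure. We write $\ad_{X_0}Y=[X_0,Y]$ and use the following form of H\"ormander's condition.

\medskip
\noindent$(\mathrm H_r)$\quad At $\mu$-almost every point, the Lie algebra generated by the fields $\ad_{X_0}^jX_i$, with $1\le i\le n_W$ and $0\le j\le r$, spans the tangent space.
\medskip

Let $x(t)$, $t\in\R$, be the stationary solution. For column vectors of complex random variables we set $\la a,b\ra=\E[ab^*]$. Let $u=(u_1,\dots,u_N)^T$ be real functions in $L^2(\mu)$, normalized so that $\E u=0$ and $\la u,u\ra=I$. Here $u(t)=u(x(t))$ is the value along the trajectory, with no average over the noise. For rough observables the streaming and memory terms combine into one matrix distribution $k$ supported on $[0,\infty)$. For regular observables $k=-\Omega\delta-K$.

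\medskip
(I) Under $(\mathrm H_r)$, the GLE with infinite past \eqref{intro_kubo} is well defined and its force $\xi$ is strictly stationary. It satisfies the generalized second FDT
\begin{align}\label{main_fdt}
k(t-s)+k(s-t)^T=\la\xi(t),\xi(s)\ra+\sum_{j=1}^{m}c_jc_j^*\,e^{\ii\lambda_j(t-s)},\qquad m\le rN,
\end{align}
with $\lambda_j\in\R$ and $0\ne c_j\in\mathbb C^N$. The bound is attained for every $r$ and $N$.

\medskip
(II) The terms of the sum correspond to orthonormal functions $v_j\in L^2(\mu)$ that are centered, orthogonal to $u$, and solve
\begin{align}\label{main_modes}
X_1v_j=\dots=X_{n_W}v_j=0,\qquad X_0v_j=\ii\lambda_jv_j+c_j^*u.
\end{align}
The density of $\mu$ does not appear in \eqref{main_modes}. If $m\ge1$, then no choice of a matrix $\Omega$ and an integrable kernel $K$ makes \eqref{intro_kubo} satisfy the classical second FDT.

\medskip
(III) In the pinned polynomial chains of Section \ref{sec:chain}, observables supported on $\ell$ consecutive sites have $m\le\ell N$, whatever the length of the chain. The local and total heat fluxes have $m=0$ and an exponentially decaying kernel. The momentum of any oscillator has $m=1$.

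\medskip
\noindent The momentum illustrates the meaning of the correction. Take $u$ proportional to $p_i$. The position $q_i$ receives no noise and its time derivative is $p_i$, so after centering and normalization it solves \eqref{main_modes} with $\lambda=0$. The force $\eta(t)$ therefore retains a multiple of $q_i(0)$ for all times. This term contributes a constant to the covariance of $\eta$ and is absent from $\xi$. A bulk momentum is a degenerate coordinate in the sense of \cite{ZLK}, so degeneracy alone does not give the classical FDT for \eqref{intro_kubo}.

\section{The Mori-type generalized Langevin equation along trajectories}\label{sec:gle}
Let $\cH$ be the complex $L^2$ space of the stationary path $(x(t))_{t\in\R}$. We identify $L^2(\mu)$ with the functions of $x(0)$. The time shift is a strongly continuous unitary group $U_t=e^{t\cL}$ on $\cH$, and $u(t)=U_tu$. Unlike $\cK$, the generator $\cL$ is skew-adjoint. On the other hand, an observable that receives noise directly is not in its domain, so we work with resolvents.

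Let $\cP$ be the orthogonal projection onto $\spn u=\spn\{u_1,\dots,u_N\}$, and let $\cQ=1-\cP$. For $\Re z\neq0$ put
\begin{align*}
R_z=(z-\cL)^{-1},\qquad \hat u(z)=R_zu,\qquad \hat C(z)=\la\hat u(z),u\ra .
\end{align*}
For $\Re z>0$, the last two are the Laplace transforms of $u(t)$ and of $C(t)=\la u(t),u\ra$. Skew-adjointness gives $R_z+R_w^*=(z+\bar w)R_w^*R_z$, and hence
\begin{align}\label{gram_u}
(z+\bar w)\la\hat u(z),\hat u(w)\ra=\hat C(z)+\hat C(w)^*.
\end{align}
The components of $\hat u(z)$ are linearly independent, so the case $w=z$ shows that $\hat C(z)$ is invertible. The Laplace transform of a GLE reads $z\hat u-u=-\Phi\hat u+\hat\eta$. Mori's condition $\la\hat\eta,u\ra=0$ then forces
\begin{align}\label{def_Phi}
\Phi(z)=\hat C(z)^{-1}-z,\qquad \hat\eta(z)=\hat C(z)^{-1}\hat u(z)-u.
\end{align}
We take \eqref{def_Phi} as the definition for all $\Re z\neq0$. From \eqref{gram_u} we obtain $\Phi(-\bar z)=-\Phi(z)^*$ and
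\begin{align}\label{gram_eta}
(z+\bar w)\la\hat\eta(z),\hat\eta(w)\ra=\Phi(z)+\Phi(w)^*.
\end{align}
Thus $\Phi+\Phi^*\geq0$ for $\Re z>0$. Moreover $\Phi(z)/z\to0$ as $z\to+\infty$, because $z\hat C(z)\to I$. The Herglotz representation \cite{GT} yields
\begin{align}\label{herglotz}
\Phi(z)=\Phi_0+\int_\R\Big(\frac1{z-\ii\lambda}-\frac{\ii\lambda}{1+\lambda^2}\Big)\nu(d\lambda),\qquad \Phi_0^*=-\Phi_0,
\end{align}
where $\nu$ is a nonnegative matrix measure with $\int(1+\lambda^2)^{-1}\tr\nu(d\lambda)<\infty$. By symmetry, \eqref{herglotz} holds in both half-planes.

Since $|\Phi(z)|\le \mathrm{const}\,(1+|z|^2)/\Re z$ for $\Re z>0$, the function $\Phi$ is the Laplace transform of a real tempered distribution $k$ supported on $[0,\infty)$. This is the memory kernel. As $\epsilon\downarrow0$, the matrix $\Phi(\epsilon+\ii\omega)+\Phi(\epsilon+\ii\omega)^*$ tends to $2\pi\nu$ as a tempered distribution in $\omega$. Therefore
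\begin{align}\label{k_nu}
k(t)+k(-t)^T=\int_\R e^{\ii\lambda t}\,\nu(d\lambda).
\end{align}

We next construct the force. Put $e_z(\lambda)=(z-\ii\lambda)^{-1}$. By \eqref{gram_eta} and \eqref{herglotz}, and by continuity when $z+\bar w=0$, we have $\la\hat\eta(z),\hat\eta(w)\ra=\int e_z\bar e_w\,d\nu$. The functions $e_z$, $\Re z\ne0$, span a dense subspace of $L^2(\tr\nu)$ by Stieltjes inversion. Hence there is a unique continuous linear map $Z:L^2(\tr\nu)\to\cH^N$ such that
\begin{align}\label{def_Z}
Z(e_z)=\hat\eta(z),\qquad \la Z(g),Z(h)\ra=\int g\bar h\,d\nu,\qquad \la Z(g),u\ra=0.
\end{align}
Let $\cZ$ be the closed span of the components of all $Z(g)$. The rule $e^{t\cA}Z(g)=Z(e^{\ii\lambda t}g)$ preserves inner products, so it defines a unitary group on $\cZ$. This is the orthogonal dynamics. The force is the random distribution
\begin{align*}
\eta(\varphi)=Z(\check\varphi),\qquad \check\varphi(\lambda)=\int\varphi(t)e^{\ii\lambda t}dt,\qquad \varphi\in C_c^\infty(\R).
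\end{align*}
Finally, let $\cH_u$ be the closed span of the components of $u(t)$, $t\in\R$. It reduces $\cL$, and \eqref{def_Phi} shows that $\cH_u=\spn u\oplus\cZ$.

\begin{prop}\label{prop:mori}
In the sense of distributions,
\begin{align}
\dot u+k*(u1_{[0,\infty)})&=\eta\quad\text{on }(0,\infty),\label{gle}\\
\la\eta(t),\eta(s)\ra&=k(t-s)+k(s-t)^T.\label{fdt_eta}
\end{align}
Moreover $D(\cA)=\cZ\cap D(\cL)$, $\cA=\cQ\cL$ on this domain, and
\begin{align}\label{krein}
(z-\cA)^{-1}y=R_zy-\la R_zy,u\ra\hat C(z)^{-1}\hat u(z),\qquad y\in\cZ.
\end{align}
\end{prop}
\begin{proof}
Set $Y(t)=Z\big((e^{\ii\lambda t}-1)/(\ii\lambda)\big)$ for $t\geq0$ and $Y(t)=0$ for $t<0$. This function is continuous and grows at most linearly. Its Laplace transform is $\hat\eta(z)/z$, and $\dot Y=\eta$ on $(0,\infty)$. Inverting the identity $z\hat u-u+\Phi\hat u=\hat\eta$ gives \eqref{gle}. Relation \eqref{fdt_eta} follows from \eqref{k_nu} and \eqref{def_Z}.

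For $w\neq z$, the resolvent identity gives
\begin{align*}
R_z\hat\eta(w)=\hat C(w)^{-1}\frac{\hat u(w)-\hat u(z)}{z-w}-\hat u(z),\qquad
(z-\cA)^{-1}\hat\eta(w)=\frac{\hat C(w)^{-1}\hat u(w)-\hat C(z)^{-1}\hat u(z)}{z-w}.
\end{align*}
The difference is a matrix times $\hat u(z)$, and that matrix is fixed by the orthogonality of $\cZ$ to $u$. This proves \eqref{krein} on a dense subspace, and hence on $\cZ$. It follows that $D(\cA)\subset D(\cL)$ and $\cA=\cQ\cL$ there. Conversely, let $v\in\cZ\cap D(\cL)$ and $y=\cQ(z-\cL)v\in\cZ$. Then $v-R_zy$ is a combination of the components of $\hat u(z)$. Since $v\perp u$, \eqref{krein} gives $v=(z-\cA)^{-1}y$.
\end{proof}

Proposition \ref{prop:mori} uses only stationarity. It is the theorem of \cite{JS,WZS} with the domain assumptions removed, and the skew-adjointness of the compression $\cA$ is an instance of Stenger's theorem \cite{Stenger}.

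\paragraph{Remark} Suppose that $u$ lies in the domains of $\cK$ and of its adjoint in $L^2(\mu)$. The noise-averaged GLE of \cite{ZLK} then holds with a continuous kernel $K$ and force $f(t)$ \cite{WZS,WS}. Comparing its Laplace transform with \eqref{def_Phi} gives $k=-\Omega\delta-K$ and $f(t)=\E[\eta(t)\,|\,x(0)]$. Thus our kernel is the kernel of \cite{ZLK}. By \eqref{fdt_eta}, the additional term in the FDT of \cite{ZLK} equals $\la f(t),f(0)\ra-\la\eta(t),\eta(0)\ra$ for $t>0$, so it is produced entirely by the average over the noise.

\section{Generalized second FDT for the stationary force}\label{sec:fdt}
\subsection{Observables with differentiable trajectories}
Let $\cH^+$ and $\cH^-$ be the subspaces of $\cH$ measurable with respect to $(x(t))_{t\geq0}$ and $(x(t))_{t\le0}$. If $G$ lies in both, the Markov property gives $G=\E[G\,|\,(x(t))_{t\le0}]=\E[G\,|\,x(0)]$. Hence
\begin{align}\label{markov}
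\cH^+\cap\cH^-=L^2(\mu).
\end{align}
Let $D_j=L^2(\mu)\cap D(\cL^j)$. These are the observables whose trajectories have $j$ mean-square derivatives. For $v\in D_1$, the vector $\cL v$ is both a left and a right derivative, so it lies in $L^2(\mu)$ by \eqref{markov}. Thus $\cL D_j\subset D_{j-1}$. We define
\begin{align*}
r_*=\inf\{r\geq0:\ D_{r+1}\text{ contains only constants}\}.
\end{align*}

\begin{lemma}\label{lem:diff}
Let $O$ be an open set on which $\mu$ has a positive continuous density. If $v\in D_1$, then $X_iv=0$ for $i\geq1$ and $X_0v=\cL v$, as distributions on $O$. Conversely, if $v$ is smooth, $X_iv=0$ everywhere for $i\geq1$, and $v,X_0v\in L^2(\mu)$, then $v\in D_1$ and $\cL v=X_0v$.
\end{lemma}
The proof is in \ref{app:diff}. The lemma shows that $D_1$ is an intrinsic version of the class of degenerate observables in \cite{ZLK}.

\begin{prop}\label{prop:index}
Condition $(\mathrm H_r)$ implies $r_*\le r$.
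\end{prop}
\begin{proof}
The set on which the Lie algebra spans is open and has full measure. By H\"ormander's theorem \cite{Hor}, applied to the stationary Fokker-Planck equation, $\mu$ has a smooth density there. Let $O$ be the part of this set where the density is positive, so that $\mu(O)=1$.

Let $v\in D_{r+1}$. Lemma \ref{lem:diff}, applied to $v,\cL v,\dots,\cL^rv$, gives $X_iX_0^jv=0$ on $O$ for $i\geq1$ and $j\le r$. The field $\ad_{X_0}^jX_i$ is a linear combination of the operators $X_0^{j-l}X_iX_0^l$ with $l\le j$, so it annihilates $v$ for $j\le r$. The whole Lie algebra in $(\mathrm H_r)$ then annihilates $v$, and $v$ is locally constant on $O$. Therefore $\cL v=X_0v=0$ almost everywhere, and $v$ is constant by ergodicity.
\end{proof}

In the rest of this section we assume only that $r_*<\infty$.

\subsection{The undamped modes of the memory kernel}
We need a classical fact from prediction theory. The singular subspace of a unitary group means the sum of its pure point and singular continuous subspaces.

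\begin{lemma}\label{lem:riesz}
Let $S_t$ be a strongly continuous unitary group. Let $F$ be a closed subspace that is invariant for all $t\geq0$, or for all $t\le0$, and whose translates $S_tF$, $t\in\R$, span a dense subspace. Then $F$ contains the singular subspace.
\end{lemma}
\begin{proof}
Let $y\perp F$ and $g\in F$. The function $\la S_tg,y\ra$ is the Fourier transform of a complex measure, and it vanishes on a half-line. By the F.\ and M.\ Riesz theorem, the measure is absolutely continuous. The singular component $y_s$ of $y$ therefore satisfies $\la S_tg,y_s\ra=0$ for all $t\in\R$ and $g\in F$. Hence $y_s=0$, and $F^\perp$ lies in the absolutely continuous subspace.
\end{proof}

Apply Lemma \ref{lem:riesz} to $U_t$ with $F=\cH^\pm$. By \eqref{markov}, the singular subspace of $\cL$ lies in $L^2(\mu)$. Its vectors with bounded spectral support belong to every $D_j$, so they are constant. We conclude that
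\begin{align}\label{L_ac}
\cL\text{ has purely absolutely continuous spectrum on the centered elements of }\cH.
\end{align}
The orthogonal dynamics need not share this property. The next theorem measures the difference.

\begin{theorem}[Undamped modes]\label{thm:modes}
Let $r_*<\infty$ and $u_1,\dots,u_N\in D_s$, where $s=0$ is always allowed. The singular subspace $\cV$ of $\cA$ has dimension
\begin{align}\label{bound}
m\le(r_*-s)N.
\end{align}
It has an orthonormal basis $v_1,\dots,v_m\in D_1$ such that
\begin{align}\label{modes}
\cL v_j=\ii\lambda_jv_j+c_j^*u,\qquad\lambda_j\in\R,\quad 0\neq c_j\in\mathbb C^N,
\end{align}
and
\begin{align}\label{nu_split}
\nu=\nu_{ac}+\sum_{j=1}^mc_jc_j^*\,\delta_{\lambda_j},
\end{align}
with $\nu_{ac}$ absolutely continuous. The space $\cV$ contains every finite-dimensional space $F\subset D_1$ of centered functions such that $F\perp u$ and $\cL F\subset F+\spn u$.
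\end{theorem}
\begin{proof}
We first show that $\cV$ consists of functions of $x(0)$. Let $\cZ^\pm$ be the closed span of the components of $\hat\eta(z)$ with $\pm\Re z>0$. The resolvent $R_z$ is an integral of $U_t$ over $\pm t\geq0$, so $\cZ^\pm\subset\cH^\pm$. The identity $(z-\cA)^{-1}\hat\eta(w)=(\hat\eta(w)-\hat\eta(z))/(z-w)$ shows that $\cZ^\pm$ is invariant under $(z-\cA)^{-1}$ for $\pm\Re z>0$. It is therefore invariant under $e^{t\cA}$ for $\pm t\geq0$. Its translates span $\cZ$, because the functions $e^{\ii\lambda t}e_{\pm1}(\lambda)$, $t\in\R$, span a dense subspace of $L^2(\tr\nu)$. Lemma \ref{lem:riesz} and \eqref{markov} now give
\begin{align*}
\cV\subset\cZ^+\cap\cZ^-\subset L^2(\mu).
\end{align*}

Next we count dimensions. Let $\cV_\Lambda$ be the part of $\cV$ with frequencies in $[-\Lambda,\Lambda]$. It lies in $D(\cA)$ and is invariant under $\cA$. By Proposition \ref{prop:mori}, $\cV_\Lambda\subset D_1$ and
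\begin{align}\label{LA}
\cL v=\cA v+\cP\cL v,\qquad v\in\cV_\Lambda.
\end{align}
If $\cV_\Lambda\subset D_j$ with $1\le j\le s$, then the right side of \eqref{LA} lies in $D_j$, and so $\cV_\Lambda\subset D_{j+1}$. Hence $\cV_\Lambda\subset D_{s+1}$.

Put $d=r_*-s$, which is nonnegative because $u$ is not constant. Suppose that $\dim\cV_\Lambda>dN$. Then some nonzero $v\in\cV_\Lambda$ satisfies the $dN$ linear conditions
\begin{align}\label{conditions}
\cP\cL\cA^jv=0,\qquad 0\le j<d.
\end{align}
By \eqref{LA}, $\cL^jv=\cA^jv$ for $j\le d$. In particular $\cL^dv\in D_{s+1}$, so $v\in D_{r_*+1}$. Thus $v$ is constant. It is also centered, which is a contradiction. Letting $\Lambda\to\infty$ proves \eqref{bound}.

The space $\cV$ is thus finite-dimensional, and it has an orthonormal basis of eigenvectors of $\cA$. Equation \eqref{modes} is \eqref{LA} for this basis, and $c_j\neq0$ by \eqref{L_ac}. To find the weights, we compute
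\begin{align*}
0=\la u,v_j\ra=\la(z-\cL)\hat u(z),v_j\ra=(z-\ii\lambda_j)\la\hat u(z),v_j\ra+\hat C(z)c_j.
\end{align*}
Hence $\la Z(e_z),v_j\ra=-e_z(\lambda_j)c_j$. Since $v_j$ is an eigenvector, $\la Z(g),v_j\ra$ is $g(\lambda_j)$ times a fixed vector. Therefore
\begin{align}\label{Z_split}
Z(g)=Z_{ac}(g)-\sum_{j=1}^mg(\lambda_j)\,c_jv_j,
\end{align}
where $Z_{ac}(g)$ is the projection onto the absolutely continuous subspace of $\cA$. Taking covariances gives \eqref{nu_split}.

Finally, let $F$ be as in the statement. The compression of $\cL$ to $F$ is skew-Hermitian, so $F$ is spanned by vectors with $\cL v=\ii\lambda v+c^*u$. The component of such a vector orthogonal to $\cH_u$ is centered and lies in $\ker(\cL-\ii\lambda)$, so it vanishes by \eqref{L_ac}. Thus $v\in\cZ\cap D(\cL)$, and $\cA v=\ii\lambda v$ by Proposition \ref{prop:mori}.
\end{proof}

By Lemma \ref{lem:diff}, the modes satisfy \eqref{main_modes} as distributions on any open set where $\mu$ has a positive continuous density.

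\begin{corollary}[Sharpness]\label{cor:sharp}
(a) Let $r_*<\infty$ and let $\mu$ not be a point mass. For every $0\le s\le r_*$, some scalar observable in $D_s$ has $m=r_*-s$.
(b) For all $r,N\geq1$, there are an SDE satisfying $(\mathrm H_r)$ and $N$ observables with $m=rN$.
\end{corollary}
\begin{proof}
(a) Take a real, centered, nonzero $b\in D_{r_*}$ and put $d=r_*-s$. By \eqref{L_ac}, the functions $b,\cL b,\dots,\cL^db$ are linearly independent. Let $F$ be the span of the first $d$ of them, and let $u$ be the normalized component of $\cL^db$ orthogonal to $F$. Then $u\in D_s$ and $\cL F\subset F+\spn u$. Hence $F\subset\cV$ and $m=d$.

(b) Consider the linear system
\begin{align*}
dx_0=x_1dt,\qquad dx_j=(x_{j+1}-x_{j-1})dt\quad(0<j<r),\qquad dx_r=-(x_{r-1}+x_r)dt+\sqrt2\,dW.
\end{align*}
It satisfies $(\mathrm H_r)$, and its unique invariant law is the standard Gaussian. For $u=x_r$ we may take $F=\spn\{x_0,\dots,x_{r-1}\}$. With $N$ independent copies we obtain $m=rN$.
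\end{proof}

Thus, for each system, $r_*$ is exactly the largest number of undamped modes of a scalar memory kernel.

\subsection{Derivation of the second FDT}
Let $\eta_T$ be the force of the GLE that starts at time $-T$:
\begin{align*}
\eta_T=\dot u+k*(u1_{[-T,\infty)})\quad\text{on }(-T,\infty).
\end{align*}
We define the memory term with infinite past as the limit of $k*(u1_{[-T,\infty)})$ when $T\to\infty$. If $k=-\Omega\delta-K$ with $K$ integrable, this gives the ordinary integral in \eqref{intro_kubo}.

\begin{theorem}[Generalized second FDT]\label{thm:fdt}
Let $r_*<\infty$, which holds under $(\mathrm H_r)$. For every $\varphi\in C_c^\infty(\R)$, the force $\eta_T(\varphi)$ converges to a limit $\xi(\varphi)$ as $T\to\infty$. The convergence is weak in $\cH^N$, and the Ces\`aro means converge in mean square. Hence
\begin{align}\label{gle_stat}
\dot u+k*u=\xi\quad\text{on }\R.
\end{align}
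The force $\xi$ depends only on the past of $u$. It is strictly stationary, with $\xi(\varphi(\cdot-t))=U_t\xi(\varphi)$. Its covariance is
\begin{align}\label{fdt_xi}
\la\xi(t),\xi(s)\ra=k(t-s)+k(s-t)^T-\sum_{j=1}^mc_jc_j^*\,e^{\ii\lambda_j(t-s)},
\end{align}
where $m$, $c_j$ and $\lambda_j$ are those of Theorem \ref{thm:modes}.
\end{theorem}
\begin{proof}
Shifting \eqref{gle} gives $\eta_T(\varphi)=U_{-T}\eta(\varphi(\cdot-T))=U_{-T}e^{T\cA}Z(\check\varphi)$ for large $T$. By \eqref{Z_split},
\begin{align}\label{eta_T}
\eta_T(\varphi)=U_{-T}e^{T\cA}Z_{ac}(\check\varphi)-\sum_{j=1}^m\check\varphi(\lambda_j)\,c_j\,e^{\ii\lambda_jT}U_{-T}v_j.
\end{align}
By \eqref{L_ac} and the Riemann-Lebesgue lemma, the sum tends weakly to zero. Its Ces\`aro means tend to zero in norm, by \eqref{L_ac} and the mean ergodic theorem.

For the first term we use the Kuroda-Birman theorem \cite[Theorem XI.9]{RS}. It states that the wave operators of two self-adjoint operators exist if the difference of their resolvents is of trace class. By \eqref{krein}, the resolvents of $\cL$ and $0\oplus\cA$ on $\cH_u=\spn u\oplus\cZ$ differ by an operator of finite rank. Therefore the strong limit
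\begin{align*}
\mathcal W=\lim_{T\to\infty}U_{-T}e^{T\cA}
\end{align*}
exists on the absolutely continuous subspace of $\cA$. It is an isometry, and $\mathcal We^{t\cA}=U_t\mathcal W$. This proves the convergence, with $\xi(\varphi)=\mathcal WZ_{ac}(\check\varphi)$.

The intertwining relation gives strict stationarity. The isometry gives $\la\xi(t),\xi(s)\ra=\int e^{\ii\lambda(t-s)}\nu_{ac}(d\lambda)$, and \eqref{fdt_xi} follows from \eqref{k_nu} and \eqref{nu_split}. Finally, the components of $\eta_T(\varphi)$ lie in the closed span of the $u_i(t)$ with $t\le\sup\operatorname{supp}\varphi$. This subspace is weakly closed, so it contains the components of $\xi(\varphi)$.
\end{proof}

After smoothing with test functions, the covariance of $\xi$ tends to zero at large times by the Riemann-Lebesgue lemma. The sum in \eqref{fdt_xi} is therefore exactly the part of the kernel that does not decay.

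\begin{corollary}\label{cor:equiv}
The following are equivalent: (a) $m=0$; (b) the classical second FDT holds for \eqref{gle_stat}; (c) $\eta_T(\varphi)$ converges in mean square for every $\varphi$.

Moreover, let $\tilde k=-\tilde\Omega\delta-\tilde K$, with any real matrix $\tilde\Omega$ and any real $\tilde K\in L^1(0,\infty)$. If $\dot u+\tilde k*u$ has covariance $\tilde k(t-s)+\tilde k(s-t)^T$, then $\tilde k=k$ and $m=0$.
\end{corollary}
\begin{proof}
The sum in \eqref{fdt_xi} has trace $\sum_j|c_j|^2$ at $t=s$. The sum in \eqref{eta_T} has squared norm $\sum_j|\check\varphi(\lambda_j)|^2|c_j|^2$ for every $T$. Since $c_j\neq0$, the equivalences follow.

Let $\tilde\Phi$ be the Laplace transform of $\tilde k$. It is bounded and continuous on $\Re z\geq0$. By \eqref{L_ac}, $C(t)=\int e^{\ii\omega t}S(\omega)d\omega$ for a density $S$ with $\int S\,d\omega=I$. The hypothesis says that, almost everywhere,
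\begin{align}\label{spectral_fdt}
\big(\ii\omega+\tilde\Phi(\ii\omega)\big)S(\omega)\big(\ii\omega+\tilde\Phi(\ii\omega)\big)^*=\frac1{2\pi}\big(\tilde\Phi(\ii\omega)+\tilde\Phi(\ii\omega)^*\big).
\end{align}
Thus $\tilde\Phi+\tilde\Phi^*\geq0$ on the imaginary axis, and in the right half-plane by the Poisson formula. The function $G=(z+\tilde\Phi)^{-1}$ is then analytic there, with $G+G^*\geq0$ and $zG(z)\to I$ as $z\to+\infty$. So $G(z)=\int(z-\ii\omega)^{-1}\sigma(d\omega)$ for a nonnegative matrix measure $\sigma$ of total mass $I$. The absolutely continuous part of $\sigma$ has density $(G+G^*)(\ii\omega)/2\pi$, which equals $S(\omega)$ by \eqref{spectral_fdt}. This accounts for the whole mass, so $G=\hat C$ and $\tilde\Phi=\Phi$. Finally, \eqref{herglotz} gives
\begin{align}\label{atoms}
\nu(\{\lambda\})=\lim_{\epsilon\downarrow0}\epsilon\,\Phi(\epsilon+\ii\lambda),
\end{align}
and this limit is zero because $\tilde\Phi$ is bounded.
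\end{proof}

\paragraph{Remark} The noise-averaged force $f$ of \cite{ZLK} cannot serve as the stationary force, even for degenerate observables. Indeed, let $u_1,\dots,u_N\in D_1$. Then $\eta(t)$ is a mean-square continuous process of constant variance, with $\eta(0)=f(0)$ and $f(t)=\E[\eta(t)\,|\,x(0)]$. Suppose that $\E|f(t)|^2$ were constant on some interval $[0,t_0]$. Then $\eta=f$ there, and uniqueness for the Volterra equation \eqref{intro_mori} would make $u(t)$ a function of $x(0)$ for $0\le t\le t_0$. For $\varphi\in C_c^\infty(0,t_0)$, the components of $\int\varphi(t)u(t)dt$ would be centered elements of $D_{r_*+1}$, hence zero. This would force $u=0$.

\section{The generalized second FDT for specific systems}\label{sec:systems}
\subsection{Overdamped and underdamped Langevin dynamics}
An elliptic diffusion satisfies $(\mathrm H_0)$. Hence the classical second FDT holds for \eqref{gle_stat} for all square-integrable observables, including indicator functions of metastable states.

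The underdamped dynamics $dq=p\,dt$, $dp=(F(q)-\gamma p)\,dt+\sigma\,dW$, with $\sigma$ invertible, satisfies $(\mathrm H_1)$. Hence $m\le N$ for all observables. Smooth functions of the positions with $u,\,p\cdot\nabla u\in L^2(\mu)$ lie in $D_1$, so $m=0$ for them by \eqref{bound}. These statements hold in any ergodic steady state. The force $F$ need not be conservative, and the particles may have different temperatures.

\subsection{The heat conduction chain}\label{sec:chain}
We consider $n\geq2$ oscillators with stretches $y_i=q_{i+1}-q_i$ and Hamiltonian
\begin{align*}
H=\sum_{i=1}^n\Big(\frac{p_i^2}2+U(q_i)\Big)+\sum_{i=1}^{n-1}V(y_i).
\end{align*}
The dynamics is
\begin{align}\label{chain}
dq_i=p_i\,dt,\qquad dp_i=-\partial_{q_i}H\,dt-\gamma_ip_i\,dt+\sqrt{2\gamma_iT_i}\,dW_i,
\end{align}
where $\gamma_1,\gamma_n,T_1,T_n>0$ and all other $\gamma_i$ vanish. We assume that $U$ and $V$ are polynomials of even degree with positive leading coefficients, and that $2\le\deg U\le\deg V$.

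Cuneo, Eckmann, Hairer and Rey-Bellet \cite[Theorem 2.13]{CEHR} proved that \eqref{chain} has a unique invariant measure $\mu$, with a smooth density $\rho$. They also proved that, for small $\theta>0$, the function $e^{\theta H}$ is integrable and there are $M,\kappa>0$ such that
\begin{align}\label{mixing}
\Big|e^{t\cK}g(x)-\int g\,d\mu\Big|\le Me^{\theta H(x)-\kappa t}\qquad\text{for all continuous $g$ with }|g|\le e^{\theta H}.
\end{align}

Let $O$ be the open set where $\rho>0$ and all $V''(y_i)\neq0$. It has full measure. We say that a distribution on $O$ is independent of a variable if its derivative in that variable vanishes. With $H_{ii}=\partial_{q_i}^2H$ we have
\begin{align}\label{brackets}
[\partial_{p_i},X_0]=\partial_{q_i}-\gamma_i\partial_{p_i},\qquad
[\partial_{q_i},X_0]=V''(y_{i-1})\partial_{p_{i-1}}+V''(y_i)\partial_{p_{i+1}}-H_{ii}\partial_{p_i}.
\end{align}
Here and below, terms that refer to bonds outside the chain are omitted. Put $Y_{2i-1}=\partial_{p_i}$ and $Y_{2i}=\partial_{q_i}$. For $j<2n$, the bracket $[Y_j,X_0]$ is a combination of $Y_1,\dots,Y_{j+1}$, and the coefficient of $Y_{j+1}$ does not vanish on $O$. Hence $(\mathrm H_{2n-1})$ holds and Section \ref{sec:fdt} applies. We also obtain the rule
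\begin{align}\label{rule}
Y_1v=\dots=Y_jv=0\ \text{ and }\ Y_jX_0v=0\quad\Longrightarrow\quad Y_{j+1}v=0
\end{align}
for distributions on $O$. Its mirror image holds from the right end of the chain.

\begin{prop}[Local observables]\label{prop:local}
If $u$ depends only on $\ell$ consecutive sites, then $m\le(2\lceil\ell/2\rceil-1)N$. For every odd $\ell\le n$, some scalar polynomial on $\ell$ sites has $m=\ell$. The normalized momentum of the $i$-th oscillator has
\begin{align}\label{momentum}
m=1,\qquad\lambda_1=0,\qquad|c_1|^2=\frac{\E p_i^2}{\operatorname{Var}q_i}.
\end{align}
\end{prop}
\begin{proof}
Let $a$ be the first of the $\ell$ sites. We know that $Y_1\cV=0$ and $X_0\cV\subset\cV+\spn u$, and that $Y_ju=0$ for $j\le2a-2$. By \eqref{rule} and induction, $Y_1,\dots,Y_{2a-1}$ annihilate $\cV$.

Put $d=2\lceil\ell/2\rceil-1$ and suppose that $m>dN$. As in \eqref{conditions}, there is $v\neq0$ such that $v,X_0v,\dots,X_0^dv$ all lie in $\cV$. By \eqref{rule} and downward induction on $j$, the fields $Y_1,\dots,Y_{2a-1+d-j}$ annihilate $X_0^jv$. So $v$ is independent of the sites up to $a-1+\lceil\ell/2\rceil$. The mirror argument covers the remaining sites. Hence $\cL v=X_0v=0$, which contradicts \eqref{L_ac}.

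Now let $\ell=2h+1$, choose $i$ with $1\le i-h$ and $i+h\le n$, and put $b=q_i-\E q_i$. For $j\le2h$, the polynomial $X_0^jb$ involves only the $q_l$ with $|l-i|\le h$ and the $p_l$ with $|l-i|<h$. It is thus independent of $p_1$ and $p_n$. By Lemma \ref{lem:diff}, $b\in D_\ell$, and $\cL^\ell b$ depends only on the sites $|l-i|\le h$. The construction in Corollary \ref{cor:sharp}(a), with $d=\ell$, gives $m=\ell$.

For $\ell=1$ we have $\cL b=p_i$, which is centered and orthogonal to $b$ by skew-adjointness. Normalizing $b$ and $p_i$ gives \eqref{momentum}.
\end{proof}

We turn to the heat flux. Consider
\begin{align}\label{flux}
J=\sum_{i=1}^{n-1}w_i\,p_iV'(y_i)+\sum_{i=1}^ng_i(q_i,p_i),
\end{align}
with real weights $w_i$ and real polynomials $g_i$. This class contains the local, total and averaged fluxes of \cite{ZLK}, with or without the boundary terms $\gamma_i(T_i-p_i^2)$.

\begin{prop}[Heat flux]\label{prop:flux}
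If $\sum_iw_i\neq0$, then $u=(J-\E J)/\sqrt{\operatorname{Var}J}$ has $m=0$.
\end{prop}
\begin{proof}
Suppose that a mode exists. It is independent of $p_1$ and $p_n$, so $X_0$ acts on it as the Hamiltonian vector field $X_H$. After rescaling, we have a distribution $v$ on $O$ with
\begin{align*}
Bv=J-\E J,\qquad B=X_H-\ii\lambda.
\end{align*}
Put $\alpha_i=\partial_{p_i}v$, so that $\alpha_1=\alpha_n=0$. The brackets with $B$ are given by \eqref{brackets} with $\gamma_i=0$. Differentiation in $p_i$ yields $\partial_{q_i}v=\partial_{p_i}J-B\alpha_i$. We then differentiate the equation in $q_i$ and eliminate $\partial_{q_i}v$:
\begin{equation}\label{recurrence}
\begin{aligned}
V''(y_{i-1})\alpha_{i-1}+V''(y_i)\alpha_{i+1}-H_{ii}\alpha_i-B^2\alpha_i&=\partial_{q_i}J-B\partial_{p_i}J\\
&=w_{i-1}V''(y_{i-1})p_{i-1}-w_iV''(y_i)p_{i+1}+G_i.
\end{aligned}
\end{equation}
Here $G_i=\ii\lambda w_iV'(y_i)+\partial_{q_i}g_i-B\partial_{p_i}g_i$ depends only on $q_{i-1},q_i,q_{i+1}$ and $p_i$.

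We claim that each $\alpha_i$ is independent of the sites $l<i$. This holds for $\alpha_n=0$. Assume it for $\alpha_i,\dots,\alpha_n$, where $i\geq2$. For $l<i$, the brackets give successively
\begin{align}\label{derivs}
\partial_{p_l}B\alpha_i=0,\qquad
\partial_{q_l}B\alpha_i=\delta_{l,i-1}V''(y_{i-1})\,\partial_{p_i}\alpha_i,\qquad
\partial_{p_l}B^2\alpha_i=\partial_{q_l}B\alpha_i.
\end{align}
They also give $\partial_{q_l}B^2\alpha_i=0$ for $l<i-1$. Hence every term of \eqref{recurrence} other than the first is independent of the sites $l<i-1$. Dividing by $V''(y_{i-1})$ proves the claim for $\alpha_{i-1}$.

Now differentiate \eqref{recurrence} in $p_{i-1}$, use \eqref{derivs}, and divide by $V''(y_{i-1})$. The result is
\begin{align*}
\partial_{p_{i-1}}\alpha_{i-1}-\partial_{p_i}\alpha_i=w_{i-1},\qquad 2\le i\le n.
\end{align*}
Summing over $i$ and using $\alpha_1=\alpha_n=0$, we obtain $\sum_iw_i=0$. This is a contradiction.
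\end{proof}

The condition on the weights cannot be dropped. For $1<i<n$, the local energy $p_i^2/2+U(q_i)+V(y_{i-1})$ lies in $D_1$ and has derivative $p_iV'(y_i)-p_{i-1}V'(y_{i-1})$. So if $g_i=0$ and $\sum_iw_i=0$, a nonzero $J$ is the derivative of a real element of $D_1$, and it has a mode at frequency zero.

For polynomial observables, the rest of the kernel decays exponentially.

\begin{prop}\label{prop:decay}
Let the components of $u$ be polynomials. Then $k=-\Omega\delta-K$ with $\Omega=\la\cK u,u\ra$ and $K$ continuous on $[0,\infty)$. For some $\beta>0$,
\begin{align*}
K(t)=-\sum_{j=1}^mc_jc_j^*\,e^{\ii\lambda_jt}+O(e^{-\beta t}),\qquad t\to\infty.
\end{align*}
\end{prop}
The proof is in \ref{app:decay}. Combining Theorem \ref{thm:fdt} with Propositions \ref{prop:flux} and \ref{prop:decay}, we find that the normalized heat flux satisfies \eqref{intro_kubo} with an exponentially decaying kernel and with
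\begin{align}\label{flux_fdt}
\la\xi(t),\xi(s)\ra=-2\Omega\,\delta(t-s)-K(|t-s|).
\end{align}
If $J$ does not involve $p_1$ and $p_n$, then $u\in D_1$ and $\Omega=0$. The difference $\xi(t)-\eta(t)=-\int_{-\infty}^0K(t-s)u(s)ds$ has norm $O(e^{-\beta t})$. Relation \eqref{flux_fdt} is exact for every $n$, $T_1$ and $T_n$, also when the boundary terms are included. In \cite{ZLK} those terms are handled by a thermodynamic limit.

For the momentum, in contrast, $K(t)\to-\E p_i^2/\operatorname{Var}q_i$. By Corollary \ref{cor:equiv}, no equation of the form \eqref{intro_kubo} with an integrable kernel satisfies the classical second FDT for $p_i$ alone.

\section{Summary}\label{sec:summary}
We derived the GLE with infinite past for all square-integrable observables of a hypoelliptic SDE in a steady state. Its force is strictly stationary. The second FDT holds up to a trigonometric polynomial with at most $rN$ terms, and this bound is sharp. The reason is that the undamped part of the orthogonal dynamics belongs to both the past and the future, and therefore consists of functions of the present state. If there were too many such functions, one of them would have a trajectory smoother than the noise allows. For pinned polynomial chains, the correction vanishes for the heat flux and is an explicit constant for the momentum.

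These results concern projections of finite rank and determine only the covariance of the force. We do not treat Zwanzig's projection, and we do not estimate how the rate $\beta$ depends on the length of the chain. The unpinned Lennard-Jones chain simulated in \cite{ZLK} lies outside the assumptions of Section \ref{sec:chain}.

\appendix
\section{Proof of Lemma \ref{lem:diff}}\label{app:diff}
For $\theta\in\R^{n_W}$ define
\begin{align*}
\mathcal T_tg(x)=\E_x\big[e^{\ii\theta\cdot W(t)}g(x(t))\big],\qquad
\cK_\theta=\cK+\ii\sum_{i}\theta_iX_i-\frac{|\theta|^2}2.
\end{align*}
By Jensen's inequality and the invariance of $\mu$, each $\mathcal T_t$ is a contraction on $L^2(\mu)$. We claim that, for $g\in L^2(\mu)$,
\begin{align}\label{backward}
\mathcal T_tg-g=\cK_\theta\int_0^t\mathcal T_sg\,ds\qquad\text{as distributions on }O.
\end{align}
If $g$ and the vector fields are smooth with compact support, this is the backward Kolmogorov equation of the pair $(x,W)$. For general vector fields, multiply them by cutoff functions equal to one on an exhausting sequence of compact sets. Since there is no explosion, the corresponding functions $\mathcal T_sg$ converge pointwise and boundedly, and \eqref{backward} passes to the limit. It extends from $C_c^\infty$ to $L^2(\mu)$ by density, because convergence in $L^2(\mu)$ implies convergence in $L^2_{\rm loc}(O)$.

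Let $v\in D_1$. Then $(v(x(t))-v(x(0)))/t$ converges in mean square to $(\cL v)(x(0))$ as $t\downarrow0$. Therefore, in $L^2(\mu)$,
\begin{align*}
\frac{\mathcal T_tv-v}t=\E\Big[e^{\ii\theta\cdot W(t)}\,\frac{v(x(t))-v(x(0))}t\,\Big|\,x(0)\Big]+\frac{e^{-|\theta|^2t/2}-1}t\,v\ \longrightarrow\ \cL v-\frac{|\theta|^2}2v.
\end{align*}
Dividing \eqref{backward} by $t$ and letting $t\downarrow0$, we obtain $\cL v=\cK v+\ii\sum_i\theta_iX_iv$ on $O$. Since $\theta$ is arbitrary, $X_iv=0$ for $i\geq1$, and then $\cL v=\cK v=X_0v$.

For the converse, It\^o's formula gives $v(x(t))-v(x(0))=\int_0^t(X_0v)(x(s))ds$. The integrand is continuous in mean square, so $v\in D_1$ and $\cL v=X_0v$. \qed

\section{Proof of Proposition \ref{prop:decay}}\label{app:decay}
All polynomials are integrable. By It\^o's formula they lie in the domain of $\cK$ in $L^2(\mu)$, and each $\cK^ju$ is a centered polynomial. Thus \eqref{mixing} gives $C^{(j)}(t)=\la e^{t\cK}\cK^ju,u\ra=O(e^{-\kappa t})$ for every $j$. It follows that $\hat C$ continues analytically from $\Re z>0$ to $\Re z>-\kappa$. In this appendix, $\hat C$ and $\Phi$ denote the continuations from the right half-plane. Repeated integration by parts gives, as $|z|\to\infty$ in $\Re z\geq-\kappa/2$,
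\begin{align*}
\hat C(z)=\frac Iz+\frac\Omega{z^2}+\frac{C''(0)}{z^3}+O(|z|^{-4}),\qquad
\Phi(z)=-\Omega-\frac{K_0}z+O(|z|^{-2}),
\end{align*}
where derivatives at zero are taken from the right and $K_0=C''(0)-\Omega^2$.

Hence $\Phi$ is meromorphic with finitely many poles in $\Re z\geq-\kappa/2$, and it has none in $\Re z>0$. Choose $0<\beta<\kappa/2$ so that all poles with $\Re z\geq-\beta$ lie on the imaginary axis. By \eqref{atoms} and \eqref{nu_split}, these poles are simple, and their principal parts sum to $\sum_jc_jc_j^*/(z-\ii\lambda_j)$. The function
\begin{align*}
\Psi(z)=-\Phi(z)-\Omega+\sum_{j=1}^m\frac{c_jc_j^*}{z-\ii\lambda_j}-\frac1{z+\kappa}\Big(K_0+\sum_{j=1}^mc_jc_j^*\Big)
\end{align*}
is therefore analytic and $O(|z|^{-2})$ in $\Re z\geq-\beta$. Inversion along the line $\Re z=-\beta$ shows that it is the Laplace transform of a continuous function $\psi(t)=O(e^{-\beta t})$. Thus $k=-\Omega\delta-K$ with
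\begin{align*}
K(t)=-\sum_{j=1}^mc_jc_j^*e^{\ii\lambda_jt}+\Big(K_0+\sum_{j=1}^mc_jc_j^*\Big)e^{-\kappa t}+\psi(t),
\end{align*}
which proves the proposition. \qed

\end{document}
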